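\documentclass[10pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hz}{\widehat{\mathfrak{H}^{0}}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\un}{\operatorname{un}}

\begin{document}

\title[Linear relations of $\omega$-deformed multiple zeta values]
{All linear relations of $\omega$-deformed multiple zeta values at almost all rational parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

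\begin{abstract}
We determine the $\Q$-linear relations among Takeyama's $\omega$-deformed multiple zeta values, regarded as complex numbers at a fixed parameter $\omega$. In each bounded weight, and for all but finitely many rational $\omega$, every relation is the specialization of an identity in $\omega$. The relations can be computed from two explicit rational matrices. For explicit irrational $\omega$, every relation in every weight comes from an identity, and in particular $\pi$ and the deformed odd zeta values are algebraically independent. The proof rests on a reciprocity law, which expresses the values at rational $\omega$ by $\pi$ and cyclotomic numbers, and on the Zariski density of their Galois conjugates.
\end{abstract}
\maketitle

\section{Introduction}

For positive integers $k_1,\ldots,k_r$ with $k_r\ge2$, the real number
\[
\zeta(k_1,\ldots,k_r)=\sum_{0<m_1<\cdots<m_r}m_1^{-k_1}\cdots m_r^{-k_r}
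\]
is called a \textit{multiple zeta value} (MZV). A central problem is to determine all $\Q$-linear relations among these numbers. Large families of relations are known, but a proof that there are no others would include the algebraic independence of $\pi,\zeta(3),\zeta(5),\ldots$, which is open.

Takeyama \cite{T1} constructed a deformation of MZVs with a real parameter $\omega$. In this paper we solve the above problem for his deformation at almost all rational $\omega$.

Let $\Hz$ be the free $\Q[\hbar]$-module on the words in the letters $g_0,g_1,g_2,\ldots$ which do not end with $g_0$. (The letter $g_0$ is written $e_1-g_1$ in \cite{T1}.) Set $e(t)=e^{2\pi it}$ and let $\hbar$ act on $\C$ as $2\pi i\omega$. The \textit{$\omega$-deformed multiple zeta values} ($\omega$MZVs) are the values of the $\Q[\hbar]$-linear map $Z_\omega:\Hz\to\C$ given by
\[
Z_\omega(g_{k_1}\cdots g_{k_r})=\prod_{a=1}^r\int_{-\epsilon+i\mathbb{R}}\frac{dt_a}{e(t_a)-1}\prod_{a=1}^rI_{k_a}(t_1+\cdots+t_a).
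\]
Here $\epsilon>0$ is small, $I_0=\hbar$, and $I_k(t)=\hbar^k(e(-\omega t)-1)^{-k}$ for $k\ge1$. In \cite{T1} it is assumed that $0<\omega<2$, but the integral converges and is real analytic for all $\omega>0$. Takeyama proved that $\omega$MZVs satisfy the double shuffle relations and the extended double Ohno relations, and that MZVs are limits of them as $\omega\to+0$. For instance, with $e_k=g_k+\hbar g_{k-1}$ for $k\ge2$, the value $\zeta_\omega(k)=Z_\omega(e_k)$ tends to $\zeta(k)$.

We give $\hbar$ and $g_0$ weight $1$, and $g_k$ weight $k$ for $k\ge1$. Let $\Hz_{\le n}$ be the $\Q$-span of the monomials of weight at most $n$. We call $w(T)\in\Q[T]\otimes\Hz$ an \textit{identity} if $Z_\omega(w(\omega))=0$ for all $\omega>0$. The relations proved in \cite{T1} are identities independent of $T$. Another example is $24T^2e_2+12T^2\hbar+(1-T^2)\hbar^2$.

Our first result evaluates $\omega$MZVs at rational parameters. The case $\omega=1$ is stated in a remark in \cite[Section 3]{T1}.

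\begin{thm}\label{thm:A}
Let $M,N$ be coprime positive integers and $w\in\Hz_{\le n}$. Then $Z_{M/N}(w)$ is a polynomial in $2\pi i$ of degree at most $n$ with coefficients in $\Q(e(1/MN))$.
\end{thm}

The second is the main result.

\begin{thm}\label{thm:B}
For each $n$, the following holds for all but finitely many rational $\omega>0$. An element of $\Hz_{\le n}$ lies in the kernel of $Z_\omega$ if and only if it equals $w(\omega)$ for an identity $w(T)\in\Q[T]\otimes\Hz_{\le n}$.
\end{thm}

The theorem applies, for example, to $\omega=1/N$ for all large $N$, hence to numbers arbitrarily close to the MZVs. Theorem \ref{thm:explicit} describes the relations by finite linear algebra over $\Q$. For suitable irrational parameters no bound on the weight is needed.

\begin{thm}\label{thm:C}
Let $\omega>0$ be irrational, and suppose that $|\omega-M/N|<\exp(-N^5)$ for infinitely many reduced fractions $M/N$. Then every $w(T)\in\Q[T]\otimes\Hz$ with $Z_\omega(w(\omega))=0$ is an identity.
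\end{thm}

An example is $\omega=\sum_{j\ge0}1/N_j$ with $N_0=2$ and $N_{j+1}=2^{N_j^6}$. The proofs also give an analogue of the conjecture on odd zeta values.

\begin{cor}\label{cor:D}
Fix $m$ and $d$. For all but finitely many rational $\omega>0$, the numbers $2\pi i,\zeta_\omega(3),\zeta_\omega(5),\ldots,\zeta_\omega(2m+1)$ satisfy no nontrivial polynomial relation of degree at most $d$ over $\Q$. For $\omega$ as in Theorem \ref{thm:C}, the numbers $\omega,\pi,\zeta_\omega(3),\zeta_\omega(5),\ldots$ are algebraically independent.
\end{cor}

By Theorem \ref{thm:A}, every rational $\omega$ is an exception in Corollary \ref{cor:D} when $m\ge1$ and $d$ is large, so exceptions cannot be avoided. Our proof does not bound them effectively. It says nothing about the limit $\omega=0$, and we do not address whether the double shuffle relations generate all identities independent of $T$.

The method is as follows. We collect the $\omega$MZVs of bounded weight into an element $\gamma_\omega$ of a solvable algebraic group and prove the reciprocity law
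\[
\gamma_{M/N}=f_{e(M/N)}\,\exp\Bigl(\frac{\delta}{2\pi iMN}\Bigr)\,f_{e(-N/M)}^{-1},
\]
where $\delta$ is defined over $\Q$ and $f_\xi$ over $\Q(\xi)$. A relation at $M/N$ is then inherited by all Galois conjugates. The same law writes these conjugates as products of elements $\gamma_\omega$ and their complex conjugates along continued fractions. We show that these products become Zariski dense.

Several ingredients have precedents. In depth one, a three-term relation for $\omega$MZVs is proved in \cite{T2}. It is the equation studied by Lewis and Zagier \cite{LZ}, and the reciprocity law is then of the kind found by Bettin and Conrey \cite{BC} for cotangent sums. Evaluations at rational parameters are known for state integrals \cite{GK} and for Goncharov's quantum polylogarithms \cite{G}. Modular cocycles are attached to $q$-difference equations in \cite{GW,GRW}. Our group law is of the type used by \'Ecalle and, for formal multiple Eisenstein series, by Bachmann and Burmester \cite{BB}. Limits along reversed continued fractions were used for scalar quantum modular forms by Bettin and Drappeau \cite{BD}. The main new step is the density theorem, Theorem \ref{thm:density}.

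Section \ref{sec:prelim} fixes notation. The three-term relation and the reciprocity law are proved in Sections \ref{sec:three} and \ref{sec:rec}. Section \ref{sec:group} determines the group generated by the $\gamma_\omega$, and Section \ref{sec:density} proves the density theorem. The results on linear relations are deduced in Section \ref{sec:proofs}. Two technical proofs are placed in the appendices.

\section{Preliminaries}\label{sec:prelim}

\subsection{Normalized values}

Set $\kappa=1/2\pi i$. The ring $\mathcal{P}=\C[1/(1-z)]$ has the basis $\psi_0=1$ and $\psi_k(z)=\sum_{m\ge1}m^{k-1}z^m$ $(k\ge1)$. For $k\ge1$ we have $\psi_k(0)=0$ and
\begin{equation}\label{eq:psi}
\psi_k(e^u)=(k-1)!\,(-u)^{-k}+\zeta(1-k)+O(u).
\end{equation}
An \textit{index} is a tuple $\bk=(k_1,\ldots,k_r)$ of non-negative integers which is empty or has $k_r\ge1$. We put $\wt\bk=\sum_a\max(k_a,1)$ and
\begin{equation}\label{eq:z}
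z_\omega(\bk)=\prod_{a=1}^r\int_{-\epsilon+i\mathbb{R}}\frac{dt_a}{e(t_a)-1}\prod_{a=1}^r\psi_{k_a}\bigl(e(\omega(t_1+\cdots+t_a))\bigr).
\end{equation}
The powers $\psi_1,\ldots,\psi_1^k$ span the same $\Q$-space as $\psi_1,\ldots,\psi_k$. Hence $\Hz_{\le n}$ has a $\Q$-basis, independent of $\omega$, which $Z_\omega$ sends to the numbers
\begin{equation}\label{eq:basis}
(\omega/\kappa)^jz_\omega(\bk)\qquad(\wt\bk\le j\le n).
\end{equation}

\subsection{A group of substitutions}

Fix $n\ge2$. Give the variable $x_k$ the weight $\max(k,1)$, and let $R$ be the quotient of $\C\langle x_0,\ldots,x_n\rangle$ by the words of weight greater than $n$. We write $x_{\bk}=x_{k_1}\cdots x_{k_r}$, and $R_j$ for the span of the words of weight at least $j$. Complex powers of elements congruent to $1$ modulo $R_1$ are defined by the binomial series. Set
\[
\mathcal{N}=\Bigl\{1+\sum_{k=0}^na_k\psi_k\Bigm|a_k\in R_{\wt x_k}\Bigr\},\qquad A_0=1+\sum_{k=0}^nx_k\psi_k.
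\]
The set $\mathcal{N}$ is a group closed under complex powers. Each $A\in\mathcal{N}$ equals $\theta(A_0)$ for a unique algebra endomorphism $\theta$ of $R$ preserving all $R_j$. The objects which we attach to $A$ below are characterized by uniqueness properties, so they are the images under $\theta$ of those attached to $A_0$.

We say that $\theta$ has \textit{type} $\lambda\in\C^\times$ if
\[
\theta(x_k)-\lambda^{\wt x_k}x_k\in R_{\wt x_k+1}\cap R_1^2\qquad(0\le k\le n).
\]
The pairs $(c,\theta)$ with $c\in1+R_1$ and $\theta$ of some type $\lambda$ form an algebraic group $\mathbb{G}$ over $\Q$ under
\[
(c,\theta)(c',\theta')=(c\,\theta(c'),\theta\theta').
\]
We embed $\mathbb{G}$ in $\mathrm{GL}(R)$ by $(c,\theta)(r)=c\,\theta(r)$. The type is a character $\chi$ of $\mathbb{G}$, and $g$ acts on $R_j/R_{j+1}$ as $\chi(g)^j$. Thus $\mathbb{U}=\ker\chi$ is unipotent. For $k\ge1$, the coefficient $\ell_k(g)$ of $x_k$ in $g(1)$ satisfies
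\begin{equation}\label{eq:cocycle}
\ell_k(gh)=\ell_k(g)+\chi(g)^k\ell_k(h).
\end{equation}

\begin{lem}\label{lem:type}
Suppose that $B\in1+R_1\otimes\mathcal{P}$ satisfies $B(0)=A_0(0)^\lambda$ and $B(e^{\lambda u})=V(u)A_0(e^u)V'(u)$ with $V,V'\in1+R_1[[u]]$. Then $B=\theta(A_0)$ with $\theta$ of type $\lambda$.
\end{lem}

\begin{proof}
The first condition gives $\theta(x_0)=(1+x_0)^\lambda-1$. For $k\ge1$, compare the coefficients of $u^{-k}$ by \eqref{eq:psi}. We find that $\lambda^{-k}\theta(x_k)-x_k$ is a sum of products which contain some $x_j$ with $j\ge k$ and a further factor from $R_1$.
\end{proof}

\section{Three-term relation}\label{sec:three}

\begin{prop}\label{prop:Y}
Let $\alpha,\beta>0$ and $A\in\mathcal{N}$. There is a unique holomorphic function $Y=Y_{\alpha,\beta}[A]$ on the strip $-\beta<\re t<\alpha$, with values in $1+R_1$, which has the following properties.
\begin{enumerate}
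\item $Y(t+\alpha)=A(e(t/\beta))Y(t)$ for $-\beta<\re t<0$.
\item On closed substrips, $Y$ has polynomial growth, and $Y(t)-A(0)^{t/\alpha}$ decays exponentially as $\im t\to+\infty$.
\end{enumerate}
For an index $\bk$ of weight at most $n$, the coefficient of $x_{\bk}$ in $Y_{1,1/\omega}[A_0](0)$ is $z_\omega(\bk)$.
\end{prop}

The proof is given in Appendix \ref{app:A}. By (1), $Y$ extends meromorphically to $\C$ with only real poles, and (2) holds on every vertical strip for $|\im t|\ge1$. The function $Y(t-\beta)^{-1}Y(t)$ has period $\alpha$, so we can define $A^\sharp$ by
\begin{equation}\label{eq:sharp}
A^\sharp(e(t/\alpha))=Y(t-\beta)^{-1}Y(t)=Y(t+\alpha-\beta)^{-1}A(e(t/\beta))Y(t).
\end{equation}
The middle expression is holomorphic for $0<\re t<\alpha$. On the line $\re t=0$, the last expression has a pole only at $t=0$. By (2), $A^\sharp$ is regular at $0$ and $\infty$, and $A^\sharp(0)=A(0)^{\beta/\alpha}$. Lemma \ref{lem:type} shows that $A_0^\sharp=\theta(A_0)$ with $\theta$ of type $\beta/\alpha$.

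\begin{definition}
For $\omega=\alpha/\beta$ we set $\gamma_\omega=(Y_{\alpha,\beta}[A_0](0),\theta)\in\mathbb{G}$.
\end{definition}

Rescaling $t$ shows that $\gamma_\omega$ depends only on $\omega$. We have $\chi(\gamma_\omega)=1/\omega$, and $z_\omega(\bk)$ is the coefficient of $x_{\bk}$ in $\gamma_\omega(1)$. The next proposition is also proved in Appendix \ref{app:A}.

\begin{prop}\label{prop:sector}
The matrix $\gamma_\omega$ extends holomorphically to the sector $|\arg\omega|<\pi/4$, and is $O((|\omega|+|\omega|^{-1})^C)$ there for some $C$.
\end{prop}

\begin{thm}[Three-term relation]\label{thm:three}
For $\omega>0$ we have $\gamma_\omega=\gamma_{\omega+1}\gamma_{\omega/(\omega+1)}$.
\end{thm}

\begin{proof}
Let $Y_1=Y_{\alpha+\beta,\beta}[A_0]$ and let $B$ be the corresponding $A_0^\sharp$. Set $Y_2=Y_{\alpha,\alpha+\beta}[B]$ and $Y=Y_1Y_2$. Both $Y_1(t-\beta)^{-1}Y_1(t)$ and $Y_2(t+\alpha)Y_2(t)^{-1}$ are equal to $B(e(t/(\alpha+\beta)))$. Therefore
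\begin{align*}
Y(t+\alpha)&=A_0(e(t/\beta))Y_1(t-\beta)Y_2(t+\alpha)=A_0(e(t/\beta))Y(t),\\
Y(t-\beta)^{-1}Y(t)&=Y_2(t-\beta)^{-1}Y_2(t+\alpha)=B^\sharp(e(t/\alpha)).
\end{align*}
The function $Y$ is holomorphic for $-\beta<\re t<\alpha$. It satisfies (2) because $\frac{1}{\alpha+\beta}+\frac{\beta}{\alpha(\alpha+\beta)}=\frac1\alpha$. Hence $Y=Y_{\alpha,\beta}[A_0]$. The equality $Y(0)=Y_1(0)Y_2(0)$ and the second formula above are the two components of the assertion.
\end{proof}

\section{Reciprocity law}\label{sec:rec}

\subsection{Elements attached to roots of unity}

Let $\xi$ be a root of unity of order $N$. Let $\mathcal{P}_N$ be the ring of rational functions on $\mathbb{P}^1$ whose poles are $N$-th roots of unity. It is spanned by the functions $\psi_k(\xi^jz)$.

\begin{lem}\label{lem:F}
For $A\in\mathcal{N}$ there is a unique pair $F\in1+R_1\otimes\mathcal{P}_N$, $a\in1+R_1\otimes\mathcal{P}$ such that $F$ is regular at $z=1$, $F(0)=1$, and
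\begin{equation}\label{eq:F}
F(\xi z)\,a(z^N)=A(z)F(z).
\end{equation}
\end{lem}

\begin{proof}
We solve the equation weight by weight. Each coefficient gives an equation $F_*(\xi z)-F_*(z)+a_*(z^N)=h(z)$ with a known $h\in\mathcal{P}_N$. Averaging forces $a_*(z^N)=N^{-1}\sum_{j=0}^{N-1}h(\xi^jz)$. The solutions $F_*$ are then $N^{-1}\sum_{j=0}^{N-1}jh(\xi^jz)+p(z^N)$ with $p\in\mathcal{P}$. Exactly one of them is regular at $1$ and vanishes at $0$.
\end{proof}

Iteration of \eqref{eq:F} gives $a(z^N)^N=F(z)^{-1}A(\xi^{N-1}z)\cdots A(\xi z)A(z)F(z)$. All factors except $A(z)$ are regular at $z=1$. For $A=A_0$, Lemma \ref{lem:type} shows that $a^N=\theta(A_0)$ with $\theta$ of type $N$. We set
\[
f_\xi=(F(1),\theta)\in\mathbb{G}(\Q(\xi)).
\]
Then $\chi(f_\xi)=N$, $f_1=1$, and $\sigma(f_\xi)=f_{\sigma(\xi)}$ for every automorphism $\sigma$ of $\C$.

\begin{lem}\label{lem:height}
There is a positive integer $C$, depending only on $n$, such that the entries of $CN^Cf_\xi$ are algebraic integers whose conjugates are $O(N^{2C})$.
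\end{lem}

\begin{proof}
Write all functions in the basis $1,\psi_k(\xi^jz)$. The construction consists of a bounded number of multiplications, of the linear operations in Lemma \ref{lem:F}, and of evaluation at $z=1$. By partial fractions and $\sum_j\psi_k(\xi^jz)=N^k\psi_k(z^N)$, each step is a sum of $N^{O(1)}$ terms. Its coefficients are obtained by evaluating finitely many fixed rational polynomials at $N^{\pm1}$, at integers $j<N$, and at numbers $(1-\xi^j)^{-1}$. Finally, $N/(1-\xi^j)$ is an algebraic integer whose conjugates are at most $N^2$ in absolute value.
\end{proof}

\subsection{A one-parameter subgroup}

The space $\C((u))$ is the direct sum of $\C[[u]]$ and the span of the $\psi_k(e^u)$ with $k\ge1$. By induction on the weight, for $B\in\mathcal{N}$ and $s\in\C$ there is therefore a unique factorization
\begin{equation}\label{eq:Birk}
B(e^u)^{su}=V(u)\,b(e^u),\qquad V\in1+R_1[[u]],\quad b\in1+R_1\otimes\mathcal{P},\quad b(0)=1.
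\end{equation}
We have $bBb^{-1}=V^{-1}BV$. For $B=A_0$ this equals $\theta(A_0)$ with $\theta$ of type $1$, and we set $E_s=(V(0),\theta)\in\mathbb{U}$. It is a polynomial in $s$ with rational coefficients. The formula $B^{(s+s')u}=V\,(V^{-1}BV)^{s'u}\,b$ shows that $E_{s+s'}=E_sE_{s'}$. Thus
\[
E_s=\exp(s\delta)
\]
for a rational matrix $\delta$ with $\delta R_j\subset R_{j+1}$.

\subsection{Values at rational parameters}

\begin{thm}[Reciprocity law]\label{thm:rec}
For coprime positive integers $M$ and $N$,
\[
\gamma_{M/N}=f_{e(M/N)}\,E_{\kappa/MN}\,f_{e(-N/M)}^{-1}.
\]
\end{thm}

\begin{proof}
Set $\xi=e(M/N)$ and $\xi'=e(-N/M)$. Let $(F,a)$ be the pair attached to $A_0$ and $\xi$. Let $(V,b)$ be given by \eqref{eq:Birk} for $B=a^N$ and $s=\kappa/MN$. Since $f_{\xi'}$ is invertible, there is $A'\in\mathcal{N}$ whose pair $(F',a')$ for $\xi'$ satisfies $(a')^M=bBb^{-1}$. Define
\[
Y(t)=F(e(t/N))\,B(e(t))^{t/MN}\,b(e(t))^{-1}\,F'(e(t/M))^{-1}.
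\]
This function has poles only at integers. It is regular at $0$, with $Y(0)F'(1)=F(1)V(0)$. From \eqref{eq:F} we obtain
\[
Y(t+M)=A_0(e(t/N))Y(t),\qquad Y(t)=Y(t-N)A'(e(t/M)).
\]
Hence regularity of $Y$ at an integer $j$ is equivalent to regularity at $j+M$ if $-N<j<0$, and to regularity at $j-N$ if $0<j<M$. Both steps add $M$ modulo $M+N$ and stay in the interval $(-N,M)$. Since $M$ is prime to $M+N$, they lead from any integer in this interval to $0$. So $Y$ is holomorphic for $-N<\re t<M$.

The formula for $Y$ gives property (2) of Proposition \ref{prop:Y}. Therefore $Y=Y_{M,N}[A_0]$ and $A_0^\sharp=A'$. Now $\gamma_{M/N}f_{\xi'}$ and $f_\xi E_{\kappa/MN}$ both have first component $F(1)V(0)$, and both of their second components send $A_0$ to $bBb^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $\delta$ raises the weight, Theorem \ref{thm:rec} shows that $z_{M/N}(\bk)$ is a polynomial in $\kappa$ of degree at most $\wt\bk$ over $\Q(e(1/MN))$. Now use \eqref{eq:basis}.
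\end{proof}

We record the case of depth one. For $k\ge2$, the coefficient of $x_k$ in $V$ is $s(u\psi_k(e^u)+(k-1)\psi_{k-1}(e^u))$, and for $k=1$ it is $su\psi_1(e^u)$. With the proof of Lemma \ref{lem:F}, this gives
\begin{equation}\label{eq:depth1}
\ell_1(E_s)=-s,\quad\ell_k(E_s)=(k-1)\zeta(2-k)s\ \ (k\ge2),\quad\ell_k(f_\xi)=\sum_{j=1}^{N-1}\frac jN\psi_k(\xi^j).
\end{equation}
Since $\psi_2(e(t))=-1/(4\sin^2\pi t)$, we have $\ell_2(f_\xi)=(1-N^2)/24$. By \eqref{eq:cocycle}, Theorem \ref{thm:rec} and continuity,
\begin{equation}\label{eq:z2}
z_\omega(2)=\frac{1-\omega^{-2}}{24}-\frac{\kappa}{2\omega}\qquad(\omega>0).
\end{equation}

\section{The group generated by $\omega$MZVs}\label{sec:group}

\subsection{Definition and grading}

Let $G$ be the smallest Zariski closed subgroup of $\mathbb{G}(\C)$ containing $\gamma_\omega$ for all $\omega>0$. It contains $\gamma_1=E_\kappa$, hence every $E_s$. By Theorem \ref{thm:rec} and induction on the order of $\xi$, it contains every $f_\xi$. Conversely, a closed subgroup containing all $E_s$ and $f_\xi$ contains all $\gamma_\omega$ by continuity. So $G$ is stable under the automorphisms of $\C$, and is defined over $\Q$.

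The rational matrix $f_{-1}$ acts on $R_j/R_{j+1}$ as $2^j$. Hence it is diagonalizable, and its eigenspaces split the filtration. Let $\iota(\lambda)$ act as $\lambda^j$ on the eigenspace for $2^j$. The group $\iota(\C^\times)$ is the Zariski closure of the powers of $f_{-1}$. Thus
\[
G=U\rtimes\iota(\C^\times),\qquad U=G\cap\mathbb{U}.
\]
We write $\un(g)=g\,\iota(\chi(g))^{-1}\in U$ and $\lambda*u=\iota(\lambda)u\iota(\lambda)^{-1}$. Then
\begin{equation}\label{eq:un}
\un(gh)=\un(g)\cdot(\chi(g)*\un(h)).
\end{equation}
The action $*$ defines a grading $\mathfrak{u}=\bigoplus_{k=1}^n\mathfrak{u}_k$ of the Lie algebra of $U$. We write $\delta=\delta_1+\cdots+\delta_n$ accordingly.

\subsection{Characters}

Let $\ell:U\to\C$ be an algebraic homomorphism of \textit{degree} $k\ge1$, which means that $\ell(\lambda*u)=\lambda^k\ell(u)$. Since $\mathfrak{u}$ is nilpotent, every proper closed subgroup of $U$ stable under $*$ is killed by a nonzero such $\ell$. We extend $\ell$ to $G$ by $\ell(g)=\ell(\un(g))$. Then $\ell$ satisfies \eqref{eq:cocycle}, and Theorem \ref{thm:three} shows that $\varphi(\omega)=\ell(\gamma_\omega)$ satisfies
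\begin{equation}\label{eq:Lewis}
\varphi(\omega)=\varphi(\omega+1)+(\omega+1)^{-k}\varphi\Bigl(\frac{\omega}{\omega+1}\Bigr).
\end{equation}
We call a solution of \eqref{eq:Lewis} \textit{moderate} if it has the properties in Proposition \ref{prop:sector}. Both $\ell(\gamma_\omega)$ and $1-\omega^{-k}$ are moderate solutions.

\begin{lem}\label{lem:trivial}
If $\ell(\gamma_\omega)=c(1-\omega^{-k})$ for all $\omega>0$, then $\ell=0$.
\end{lem}

\begin{proof}
The equation $\ell(g)=c(1-\chi(g)^k)$ defines a closed subgroup containing all $\gamma_\omega$. So it holds on $G$, and in particular on $U$.
\end{proof}

\begin{lem}\label{lem:sum}
Let $\varphi$ be a moderate solution, and suppose that $k\ge2$ or $\varphi(1)=0$. Then $c=\lim_{\omega\to+\infty}\varphi(\omega)$ exists, and
\[
\varphi(\omega)=c+\sum_{m\ge1}(\omega+m)^{-k}\varphi\Bigl(1-\frac1{\omega+m}\Bigr)\qquad(\omega>0).
\]
\end{lem}

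\begin{proof}
The series converges, is bounded on the part $|\omega|\ge2$ of the sector, and tends to $0$ as $\omega\to+\infty$. Its difference from $\varphi$ has period $1$ by \eqref{eq:Lewis}. This difference therefore extends to a periodic entire function of polynomial growth, which is constant.
\end{proof}

\subsection{Generators}

\begin{thm}\label{thm:gen}
The Lie algebra $\mathfrak{u}$ is generated by $\delta_1,\ldots,\delta_n$.
\end{thm}

\begin{proof}
Let $\ell$ be of degree $k$ and vanish on all $E_s$. We have to show that $\ell=0$. The function $\varphi(\omega)=\ell(\gamma_\omega)$ satisfies $\varphi(1)=0$. By Lemma \ref{lem:trivial}, it suffices to show that $\varphi$ is a multiple of $1-\omega^{-k}$.

Suppose that $k\ge2$. The functions $\varphi_\pm(\omega)=\varphi(\omega)\pm\omega^{-k}\varphi(1/\omega)$ are moderate solutions vanishing at $1$. After subtracting a multiple of $1-\omega^{-k}$ from $\varphi$, we may assume that $\varphi_-$ tends to $0$ at $+\infty$. By Lemma \ref{lem:sum}, the function $p(x)=\varphi_\pm(1+x)$ on $[0,1]$ satisfies
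\[
p=c\pm Lp,\qquad p(0)=0,\qquad Lp(x)=\sum_{m\ge1}(x+m)^{-k}p\Bigl(\frac1{x+m}\Bigr),
\]
with $c=0$ for the lower sign. Taking real and imaginary parts and changing the sign of $p$, we may assume that $p$ is real and $c\ge0$. The positive operator $L$ satisfies $Lh\le h$ for $h(x)=1/(1+x)$.

For the upper sign, let $\mu=\min(p/h)\le0$. Then $p\ge c+\mu Lh\ge c+\mu h$, which forces $c=0$. For both signs, now let $\mu=\max(|p|/h)$. If $\mu>0$, then $|p|<\mu h$ near $0$, and so $|p|\le L|p|<\mu h$ everywhere. This is absurd. Hence $p=0$, and $\varphi=0$ by analytic continuation.

Suppose that $k=1$. Let $\mathbb{U}_2$ consist of the $g\in\mathbb{U}$ such that $g-1$ raises the weight by at least $2$. Then $\ell|_U$ is induced by a linear form $\ell'$ on the vector group $\mathbb{U}/\mathbb{U}_2$. Let $D_\lambda\in\mathbb{G}$ multiply the words of weight $j$ by $\lambda^j$. The function $\ell(g)-\ell'(gD_{\chi(g)}^{-1})$ satisfies \eqref{eq:cocycle} and vanishes on $U$. Since $G/U$ is commutative, it is a multiple of $1-\chi(g)$.

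Put $\lambda=1/\omega$ and $Y=Y_{1,\lambda}[A_0]$. Modulo $\mathbb{U}_2$, the element $\gamma_\omega D_\lambda^{-1}$ is given by $Y(0)$ and the substitution
\[
x_0\mapsto x_0+\tfrac12(\lambda-1)x_0^2,\qquad x_j\mapsto Y(1-\lambda)^{-1}x_jY(0)\quad(j\ge1).
\]
The coefficient of $x_0$ in $Y(t)$ is $t$. Comparing the constant terms of the coefficient of $x_1$ in \eqref{eq:sharp}, we find modulo $R_2$ that
\[
Y(0)\equiv1+z_\omega(1)x_1,\qquad Y(1-\lambda)\equiv Y(0)+(1-\lambda)(x_0-x_1/2).
\]
Hence $\varphi$ is a linear combination of $z_\omega(1)$ and $1-\omega^{-1}$. By \eqref{eq:depth1} we have $z_1(1)=-\kappa\ne0$. As $\varphi(1)=0$, the first function does not occur.
\end{proof}

\section{Density of Galois conjugates}\label{sec:density}

\begin{thm}\label{thm:density}
Let $\mathcal{V}$ be a finite-dimensional space of regular functions on $U$. If $N$ is sufficiently large, then no nonzero element of $\mathcal{V}$ vanishes on
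\[
X_N=\{E_s\un(f_\xi^{-1})\mid s\in\C,\ \xi\text{ a root of unity of order }N\}.
\]
\end{thm}

We first construct limit points of the sets $X_N$, and then show that these points are Zariski dense.

\subsection{Products along continued fractions}

Let $\|\cdot\|$ be the sum of the absolute values of the matrix entries in a rational eigenbasis of $\iota$. For $u,u_i\in U$ and $0<\lambda\le1$ we have
\begin{equation}\label{eq:norm}
\|\lambda*u-1\|\le\lambda\|u-1\|,\qquad\|u_1\cdots u_m-1\|\le\sum_{j=1}^n\Bigl(\sum_{i=1}^m\|u_i-1\|\Bigr)^j.
\end{equation}
For $\omega\ge1$, Theorem \ref{thm:three} and \eqref{eq:un} give $\un(\gamma_{\omega+1})=\un(\gamma_\omega)\cdot(\omega^{-1}*v)$, where $v=\un(\gamma_{\omega/(\omega+1)}^{-1})$ is bounded. Therefore
\begin{equation}\label{eq:log}
\|\un(\gamma_\omega)\|=O((1+\log\omega)^n)\qquad(\omega\ge1).
\end{equation}

Let $y\in[0,1]$, and let $\ba=(a_1,\ldots,a_m)$ be a sequence of positive integers. Define $q_{-1}=y$, $q_0=1$, $q_j=a_jq_{j-1}+q_{j-2}$, and $\omega_j=q_j/q_{j-1}$. Let $\gamma^{(j)}$ be $\gamma_{\omega_j}$ for odd $j$, and its complex conjugate for even $j$. We set
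\[
\Phi_y(\ba)=\un(\gamma^{(1)}\cdots\gamma^{(m)})=\prod_{j=1}^m\bigl(q_{j-1}^{-1}*\un(\gamma^{(j)})\bigr),
\]
where the factors are ordered from left to right. By \eqref{eq:log}, the $j$-th factor is
\begin{equation}\label{eq:factor}
1+O\bigl((1+\log a_j)^n/q_{j-1}\bigr),
\end{equation}
and $q_j\ge2^{(j-1)/2}$. So the product also converges for a bounded infinite sequence $\ba$, and is then continuous in $y$. For a concatenation we have
\begin{equation}\label{eq:concat}
\Phi_y(\ba\bb)=\Phi_y(\ba)\cdot\bigl(q_m^{-1}*\Phi_{q_{m-1}/q_m}(\bb)\bigr)
\end{equation}
if the length $m$ of $\ba$ is even. If $m$ is odd, the last $\Phi$ is replaced by its complex conjugate.

Take $y=0$. Then $q_j$ is the denominator of the continued fraction $[0;a_1,\ldots,a_j]$. Theorem \ref{thm:rec} can be written as
\[
f_{e(-q_{j-1}/q_j)}^{-1}=E_{-\kappa/(q_jq_{j-1})}\,f_{e(q_{j-2}/q_{j-1})}^{-1}\,\gamma_{\omega_j}.
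\]
Use this formula for odd $j$, and its complex conjugate for even $j$. We obtain $\gamma^{(1)}\cdots\gamma^{(m)}=E_sf_\xi^{-1}$ with $\xi=e((-1)^mq_{m-1}/q_m)$ and some $s$. Hence
\begin{equation}\label{eq:inX}
\Phi_0(\ba),\ \overline{\Phi_0(\ba)}\in X_{q_m}.
\end{equation}

The following lemma is proved in Appendix \ref{app:B}.

\begin{lem}\label{lem:cf}
Let $J\ge10$ and let $a_1,\ldots,a_J$ be positive integers. For every sufficiently large $N$, they can be extended to $(a_1,\ldots,a_m)$ so that, with $y=0$, we have $q_m=N$ and $a_{j+1}\le q_j$ for $J\le j<m$.
\end{lem}

Let $X_\infty$ be the set of the points $\Phi_0(\ba)$ and $\overline{\Phi_0(\ba)}$, where $\ba$ runs over the bounded infinite sequences.

\begin{cor}\label{cor:limit}
Every point of $X_\infty$ is the limit of a sequence $(v_N)$ with $v_N\in X_N$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:cf} to the first $J$ terms of $\ba$. By \eqref{eq:norm} and \eqref{eq:factor}, the product of the factors with $j>J$ tends to $1$ as $J\to\infty$, uniformly in $N$. Now use \eqref{eq:inX}.
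\end{proof}

\subsection{Density of the limit points}

Let $X\subset U$ be the Zariski closure of $X_\infty$, and set
\[
K=\{u\in U\mid X\cdot(\lambda*u)=X\text{ for all }\lambda\in\C^\times\}.
\]
This closed subgroup is stable under $*$ and under complex conjugation. Its Lie algebra $\mathfrak{k}$ is graded.

\begin{lem}\label{lem:K}
For $y\in[0,1]$ and bounded infinite sequences $\bb,\bb'$, the element $r(y)=\Phi_y(\bb)^{-1}\Phi_y(\bb')$ belongs to $K$.
\end{lem}

\begin{proof}
Choose a graded complement $\mathfrak{m}$ of $\mathfrak{k}$ in $\mathfrak{u}$. The product map $\exp(\mathfrak{m})\times K\to U$ is an isomorphism of varieties, because it is triangular in graded coordinates. Write $r(y)\in\exp(\mu(y))K$ with a continuous map $\mu:[0,1]\to\mathfrak{m}$.

Suppose that $\mu$ is not identically zero, and let $\mu_k$ be its lowest component which is not identically zero. Numbers with bounded partial quotients are dense, so there is such a number $y=[0;c_1,c_2,\ldots]$ with $\eta=\mu_k(y)\ne0$.

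Let $\ba$ be a bounded infinite sequence, and put $\bw_J=(a_1,\ldots,a_J,c_J,\ldots,c_1)$. Let $q'$ and $q$ be its last two denominators. As $J\to\infty$, we have $q\to\infty$ and
\[
y_J=q'/q=[0;c_1,\ldots,c_J,a_J,\ldots,a_1]\to y.
\]
The points $v_J=\Phi_0(\bw_J\bb)\in X$ tend to $\Phi_0(\ba)$ by \eqref{eq:factor}. By \eqref{eq:concat}, the point $v_J\cdot(q^{-1}*r(y_J))=\Phi_0(\bw_J\bb')$ lies in $X$ as well. Removing a factor in $K$, we obtain
\[
v_J\exp\bigl(q^{-k}(\eta+o(1))\bigr)\in X.
\]
Let $\partial$ be the left-invariant vector field given by $\eta$, and let $P$ be a regular function vanishing on $X$. Taking difference quotients, we see that $\partial P$ vanishes at $\Phi_0(\ba)$. It also vanishes at $\overline{\Phi_0(\ba)}$: insert a term $1$ in the middle of $\bw_J$ to make its length odd, and use the points $\overline{\Phi_0(\bw_J\bb)}$ and $\overline{\Phi_0(\bw_J\bb')}$.

Thus $\partial$ preserves the ideal of $X$, and $X\exp(\C\eta)=X$. Since $\eta$ is homogeneous, it belongs to $\mathfrak{k}$. This contradicts $0\ne\eta\in\mathfrak{m}$.
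\end{proof}

\begin{prop}\label{prop:X}
We have $X=U$.
\end{prop}

\begin{proof}
It suffices to show that $K=U$. Otherwise there is a nonzero homomorphism $\ell$ of some degree $k$ which vanishes on $K$. Since $K$ is stable under complex conjugation, we can choose $\ell$ defined over $\mathbb{R}$. Put $\varphi(\omega)=\ell(\gamma_\omega)$.

By Lemma \ref{lem:K}, the continuous function $t(y)=\ell(\Phi_y(\bb))$ does not depend on $\bb$. Splitting off the first term $a$ of $\bb$ by \eqref{eq:concat}, we obtain
\begin{equation}\label{eq:t}
t(y)=\varphi(a+y)+(a+y)^{-k}\,\overline{t(1/(a+y))}\qquad(a=1,2,\ldots,\ 0\le y\le1).
\end{equation}
Hence $\varphi(a+y)\to t(y)$ as $a\to\infty$. If $k=1$, this convergence and \eqref{eq:Lewis} force $\varphi(1)=0$, because the harmonic series diverges. So Lemma \ref{lem:sum} applies for every $k$, and $t$ is a constant $c$.

Now \eqref{eq:t} gives $\varphi(\omega)=c-\bar c\,\omega^{-k}$ for $\omega\ge1$, hence for all $\omega>0$. Substitution into \eqref{eq:Lewis} gives $c=\bar c$. By Lemma \ref{lem:trivial} we have $\ell=0$, a contradiction.
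\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Suppose that, for infinitely many $N$, some $P_N\in\mathcal{V}$ of norm one vanishes on $X_N$. A subsequence converges to some $P\ne0$. By Corollary \ref{cor:limit}, $P$ vanishes on $X_\infty$. This contradicts Proposition \ref{prop:X}.
\end{proof}

\section{Linear relations}\label{sec:proofs}

\subsection{Rational parameters}

Set $G_\omega=U\iota(1/\omega)$. This is the fiber of $\chi$ which contains $\gamma_\omega$.

\begin{thm}\label{thm:generic}
Let $\mathcal{V}\subset\Q[G]$ be a finite-dimensional subspace. For all but finitely many rational $\omega>0$, every $P\in\mathcal{V}$ with $P(\gamma_\omega)=0$ vanishes on $G_\omega$.
\end{thm}

\begin{proof}
After enlarging $\mathcal{V}$, we may assume that $\mathcal{V}\otimes\C$ is stable under inversion and under left and right translations. Let $\omega=M/N$ be reduced, and let $P(\gamma_\omega)=0$. By Theorem \ref{thm:rec},
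\[
P(f_\xi E_sf_{\xi'}^{-1})=0
\]
for $\xi=e(M/N)$, $\xi'=e(-N/M)$ and $s=\kappa/MN$. The left side is a polynomial in $s$ with algebraic coefficients. Since $\pi$ is transcendental, it vanishes for all $s$. Since $M$ and $N$ are coprime, Galois conjugation gives the same equality for all $\xi$ of order $N$ and all $\xi'$ of order $M$.

Fix $\xi$. The function $u\mapsto P(f_\xi u\,\iota(1/M))$ belongs to the restriction of $\mathcal{V}\otimes\C$ to $U$, and it vanishes on $X_M$. If $M$ exceeds a bound depending only on $\mathcal{V}$, it is zero by Theorem \ref{thm:density}, so $P$ vanishes on $G_\omega$. If $N$ exceeds this bound, we apply the same argument to $g\mapsto P(g^{-1})$, with the roles of $\xi$ and $\xi'$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
We have $\Q[G]=\Q[T^{\pm1}]\otimes\Q[U]$ with $T=1/\chi$, and $T(\gamma_\omega)=\omega$. By \eqref{eq:z2}, the function
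\[
\hat\kappa=(T-T^{-1})/12-2T\ell_2\in\Q[G]
\]
takes the value $\kappa$ at every $\gamma_\omega$. By \eqref{eq:basis}, there is therefore a $\Q[T]$-linear map
\[
\Pi:\Q[T]\otimes\Hz_{\le n}\to\Q[G]\quad\text{with}\quad\Pi(w)(\gamma_\omega)=\kappa^nZ_\omega(w(\omega)).
\]
Its kernel consists of identities. By Theorem \ref{thm:generic}, for almost all rational $\omega$ the kernel of $Z_\omega$ on $\Hz_{\le n}$ is the kernel of the specialization of $\Pi$ at $T=\omega$. Now $\Pi$ is given by a finite matrix over $\Q[T^{\pm1}]$. Outside the finitely many points where its rank drops, the kernel of its specialization is the specialization of its kernel.
\end{proof}

Theorem \ref{thm:generic} also shows that every identity of weight at most $n$ lies in $\ker\Pi$. Hence Theorem \ref{thm:gen} allows us to compute all identities from the two matrices $\delta$ and $f_{-1}$. The relations among $\omega$MZVs of weight exactly $n$ are those among the $z_\omega(\bk)$ with $\wt\bk\le n$. For them the answer is the following.

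\begin{thm}\label{thm:explicit}
For all but finitely many rational $\omega>0$, the following conditions on rational numbers $c_{\bk}$ $(\wt\bk\le n)$ are equivalent.
\begin{enumerate}
\item $\sum_{\bk}c_{\bk}z_\omega(\bk)=0$.
\item The linear form $r\mapsto\sum_{\bk}c_{\bk}\cdot(\text{coefficient of }x_{\bk}\text{ in }r)$ on $R$ kills all vectors $\delta_{j_1}\cdots\delta_{j_m}\iota(1/\omega)(1)$ with $m\ge0$ and $j_1+\cdots+j_m\le n$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{thm:generic}, (1) means that the linear form kills the orbit $U\iota(1/\omega)(1)$. The span of this orbit is the $\mathfrak{u}$-module generated by $\iota(1/\omega)(1)$. Now apply Theorem \ref{thm:gen}.
\end{proof}

\subsection{Irrational parameters}

We use the following transcendence measure, which goes back to Fel'dman (see \cite[Theorem 2]{NW}). There is an absolute constant $c$ with this property. If $0\ne p\in\mathbb{Z}[x]$ has degree at most $d$, and the absolute values of its coefficients have sum at most $H$, where $H\ge3$, then
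\begin{equation}\label{eq:measure}
|p(\pi)|\ge\exp\bigl(-cd(\log H+d\log d)(1+\log d)\bigr).
\end{equation}

\begin{prop}\label{prop:irr}
If $\omega$ is as in Theorem \ref{thm:C}, then $P(\gamma_\omega)\ne0$ for every nonzero $P\in\Q[G]$.
\end{prop}

\begin{proof}
The function $P$ vanishes identically on only finitely many fibers. Let $M/N$ be one of the approximations to $\omega$, with $N$ large. By Theorem \ref{thm:generic}, we have $P(\gamma_{M/N})\ne0$. By Theorem \ref{thm:rec}, this number is $p(\kappa)$ for a polynomial $p$ of bounded degree over $\Q(e(1/MN))$.

By Lemma \ref{lem:height}, the coefficients of $p$ have a common denominator and conjugates of size $N^{O(1)}$. Clearing the denominator and taking the norm, we obtain a nonzero $p_1\in\mathbb{Z}[x]$ with $d=O(N^2)$ and $\log H=O(N^2\log N)$. The number $(2\pi)^{2d}p_1(\kappa)p_1(-\kappa)$ is the value at $\pi$ of a nonzero integer polynomial with bounds of the same order. We apply \eqref{eq:measure} to it and bound the other conjugate factors from above. The result is
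\[
|P(\gamma_{M/N})|\ge\exp(-CN^4\log^2N).
\]
If $P(\gamma_\omega)=0$, the left side is $O(\exp(-N^5))$ by Proposition \ref{prop:sector}. This is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Choose $n$ so that $w(T)\in\Q[T]\otimes\Hz_{\le n}$. Proposition \ref{prop:irr} gives $\Pi(w)=0$, so $w(T)$ is an identity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Take $n\ge2m+1$. We have $\zeta_\omega(k)=(\omega/\kappa)^kL_k(\gamma_\omega)$, where $L_k$ is a rational combination of $\ell_1,\ldots,\ell_k$ in which $\ell_k$ occurs. By \eqref{eq:cocycle}, the restriction of $\ell_k$ to $U$ is a homomorphism of degree $k$. By \eqref{eq:depth1}, it is nonzero for $k=2$ and for odd $k$. Comparing degrees, we see that $\ell_2,L_3,L_5,\ldots,L_{2m+1}$ are linearly independent on $U$. Hence $(\hat\kappa,L_3,\ldots,L_{2m+1})$ maps every fiber $G_\omega$ onto $\C^{m+1}$.

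After multiplication by a fixed power of $\kappa$, a nontrivial relation of degree at most $d$ thus becomes an element of a fixed finite-dimensional subspace of $\Q[G]$. This element vanishes at $\gamma_\omega$ but not on $G_\omega$. Theorem \ref{thm:generic} excludes this for almost all rational $\omega$. The second assertion follows from Proposition \ref{prop:irr}, since $T,\hat\kappa,L_3,\ldots,L_{2m+1}$ are algebraically independent on $G$.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:Y} and Proposition \ref{prop:sector}}\label{app:A}

If $Y$ and $Y'$ both satisfy (1) and (2), then $Y^{-1}Y'$ extends to an entire function of period $\alpha$. It has polynomial growth and tends to $1$ as $\im t\to+\infty$, so it equals $1$. This proves uniqueness.

For existence we may take $A=A_0$, $\alpha=1$ and $\beta=1/\omega$. We allow $\omega$ to be complex with $|\arg\omega|<\pi/4$. Set $\Lambda=|\omega|+|\omega|^{-1}$ and $\rho=\re(1/\omega)$. Both $\rho$ and $\re\omega$ lie between $1/(2\Lambda)$ and $\Lambda$. We call a function $h$ \textit{small} on a strip if
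\[
|h(t)|\le C\Lambda^C(1+|t|)^C\min(1,e^{-\im t/\Lambda})
\]
there, with $C$ independent of $\omega$. Fix $0<c\le2^{-n-3}$, put $\eta_j=2^jc/\Lambda$, and set
\[
\Sigma_j=\{-\rho+\eta_j\le\re t\le-\eta_j\},\qquad\Sigma_j'=\{-\rho+\eta_j\le\re t\le1-\eta_j\}.
\]
On $\Sigma_0$, the distance from $\omega t$ to $\mathbb{Z}$ is at least $c/\Lambda^2$, and $|\im\omega\cdot\re t|\le1$. Hence $\psi_k(e(\omega t))$ is small on $\Sigma_0$ for $k\ge1$.

Let $h$ be holomorphic for $-\rho<\re t<0$ and small on $\Sigma_j$ for every choice of $c$. Define
\[
Sh(t)=\int_{\sigma+i\mathbb{R}}\frac{h(s)\,ds}{e(s-t)-1}\qquad(-\rho<\sigma<0,\quad\sigma<\re t<\sigma+1).
\]
By Cauchy's theorem, $Sh$ is independent of $\sigma$ and holomorphic for $-\rho<\re t<1$. The residue at $s=t$ gives $Sh(t+1)-Sh(t)=h(t)$ for $-\rho<\re t<0$.

For $t\in\Sigma_{j+1}'$, choose $\sigma=\min(\re t,0)-\eta_j$. The kernel is then $O(\Lambda\min(1,e^{2\pi\im(s-t)}))$. With $y=\im t$, splitting the integral at $v=y$ gives
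\[
\int_{\mathbb{R}}(1+|v|)^C\min(1,e^{-v/\Lambda})\min(1,e^{2\pi(v-y)})\,dv=O\bigl(\Lambda^{C+1}(1+|y|)^{C+1}\min(1,e^{-y/\Lambda})\bigr).
\]
Hence $Sh$ is small on $\Sigma_{j+1}'$.

Write $A(t)$ for $A_0(e(\omega t))$. Define $W_0=0$ and
\[
W_{j+1}=S\bigl((A(t)-1-x_0)(1+x_0)^t+(A(t)-1)W_j\bigr).
\]
For $j\le n$, the function $W_j$ is small on $\Sigma_j'$. Moreover $W_{j+1}-W_j$ takes values in $R_{j+1}$, so $W_{n+1}=W_n$. Thus $Y=(1+x_0)^t+W_n$ satisfies (1). It satisfies (2) because $c$ is arbitrary.

For a non-empty index $\bk$, the coefficient $y_{\bk}$ of $x_{\bk}$ in $Y$ is $S(\psi_{k_1}(e(\omega t))\,y_{(k_2,\ldots,k_r)})$. Iterating this at $t=0$ gives \eqref{eq:z}. The above bounds show that the multiple integral converges absolutely. This proves Proposition \ref{prop:Y}.

All integrals converge locally uniformly in $\omega$, so they are holomorphic in $\omega$. By \eqref{eq:sharp}, the entries of $\gamma_\omega$ are polynomials in $\omega^{\pm1}$ and in the Taylor coefficients of $Y$ at $0$ and at $1-1/\omega$. The discs of radius $1/(8\Lambda)$ around these two points lie in $\Sigma_n'$. Cauchy's estimate now proves Proposition \ref{prop:sector}.

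\section{Proof of Lemma \ref{lem:cf}}\label{app:B}

Let $I$ be the interval of the numbers in $(0,1)$ whose continued fraction begins with $a_1,\ldots,a_J$. Call a number in $I$ \textit{bad at} $j\ge J$ if its expansion has $a_{j+1}>q_j$. We need a reduced fraction $c/N\in I$ which is not bad at any $j$.

Among the numbers with given first $j$ partial quotients, those bad at $j$ form an interval of relative length at most $2/q_j$. Since $\sum_{j\ge10}2\cdot2^{-(j-1)/2}<1/2$, the bad intervals cover less than half of $I$.

Put $Q=N^{1/4}$, and remove from $I$ the $O(Q^2)$ bad intervals with $q_j<Q$. Let $\phi$ be Euler's function and $\tau$ the divisor function. By M\"obius inversion, an interval of length $l$ contains $l\phi(N)+O(\tau(N))$ reduced fractions with denominator $N$. So the remaining set contains at least
\[
|I|\,\phi(N)/2-O(Q^2\tau(N))
\]
such fractions.

Suppose that $c/N$ is bad at some $j$ with $q=q_j\ge Q$. Then $0<|c/N-p/q|<q^{-3}$ for an integer $p$. So $cq$ is congruent modulo $N$ to a nonzero integer of absolute value less than $N/q^2$. This integer is a multiple of $\gcd(q,N)$, and each such multiple arises from $\gcd(q,N)$ residues $c$. Hence each $q$ excludes at most $2N/q^2$ values of $c$, and all $q\ge Q$ together exclude $O(N^{3/4})$ values. Both error terms are $o(\phi(N))$, so the required fraction exists for large $N$.

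\end{document}
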